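\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\HH{\mathcal{H}}
\def\UU{\mathcal{U}}
\def\cA{\mathcal{A}}
\def\cL{\mathcal{L}}
\def\fg{\mathfrak{g}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\retr}{\operatorname{Re\,tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\grad}{\operatorname{grad}}

\begin{document}

\title{Harmonic spinors for generic invariant metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a generic metric invariant under a finite group of symmetries of a closed spin manifold of dimension at least $3$ has only the harmonic spinors that equivariant index theory requires. This confirms a suggestion of Ratcliffe, Ruberman and Tschantz. We prove the same for every compact connected Lie group, and for every compact Lie group with a free orbit, with the single exception of a torus acting on itself. We also show that the statement is false for surfaces.
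\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected spin manifold of dimension $n$. A Riemannian metric $g$ on $M$ determines a Dirac operator $D=D_g$ on the complex spinor bundle. Its kernel $\HH$ is the space of {\it harmonic spinors}, which splits as $\HH^+\oplus\HH^-$ when $n$ is even. Hitchin \cite{H} discovered that $\dim\HH$ depends on $g$. It is bounded below in terms of the $\widehat A$-genus and the mod $2$ index $\alpha(M)$, and this bound is attained by a generic metric. This was proved by Maier \cite{Ma} for $n\le4$, by B\"ar and Dahl \cite{BD} for a large class of manifolds including the simply connected ones, and by Ammann, Dahl and Humbert \cite{ADH} in general. The last two proofs use surgery and the work of Stolz \cite{St} on spin bordism.

Symmetry can force more harmonic spinors. Ratcliffe, Ruberman and Tschantz \cite{RRT} deduced from the $G$-spin theorem \cite{AS3} that $\dim\HH\geq20$ on the Davis hyperbolic $4$-manifold, whose $\widehat A$-genus is zero. Their argument applies to every metric invariant under a certain group of order $15$. They suggested \cite[\S1]{RRT} that the equivariant index is the only mechanism of this kind: for any finite group action, a generic invariant metric should have as few harmonic spinors as the $G$-spin theorem permits. We settle this question, and also the corresponding question for connected groups.

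Throughout the paper, $G$ is a compact Lie group acting smoothly and effectively on $M$ and preserving the orientation and the spin structure. The lifts of the elements of $G$ to the spin structure form a central extension $\hat G$ of $G$ by $\{\pm1\}$, which acts on $\HH$ whenever $g$ is $G$-invariant. For an irreducible complex representation $V$ of $\hat G$, let $h_V$ and $h_V^\pm$ be its multiplicities in $\HH$ and $\HH^\pm$, and put
$$m_V=h_V\ \ \text{if $n$ is odd},\qquad m_V=\min(h_V^+,h_V^-)\ \ \text{if $n$ is even}.$$
Call $V$ {\it special} if it is of real type and $n\equiv1,2\pmod 8$, or of quaternionic type and $n\equiv5,6\pmod8$. The difference $h_V^+-h_V^-$ does not depend on $g$, and is computed by the $G$-spin theorem. For special $V$, the parity of $m_V$ does not depend on $g$ either; it is a mod $2$ index as in \cite{AS5}. We say that an invariant metric is {\it minimal} if
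\begin{equation}\label{E:minimal}
m_V\leq1\ \text{ for special }V,\qquad m_V=0\ \text{ for all other }V.
\end{equation}
For a minimal metric, the representation $\HH$ is determined by these indices and is contained in that of every other invariant metric. If $n\equiv0\pmod4$, minimality says that $\HH^+$ and $\HH^-$ have no constituent in common. If $n\equiv3\pmod4$, it says that $\HH=\{0\}$.

If a torus acts on itself by translations, then all invariant metrics are flat. For the spin structure given by an invariant framing, none of them is minimal when $n\ge3$. We call this the {\it exceptional case}. Our main result is the following.

\begin{theorem}\label{T:main}
Let $n\geq3$. Suppose that $G$ is finite or connected or, more generally, that $G$ has a free orbit or a nonabelian identity component. Outside the exceptional case, the minimal metrics form a $C^1$-open and $C^\infty$-dense subset of the space of $G$-invariant metrics on $M$.
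\end{theorem}

No assumption is made on the fixed point sets or on $\pi_1(M)$. For connected groups, the theorem shows that the vanishing of the equivariant index, proved by Atiyah and Hirzebruch \cite{AH}, can be seen on the level of the kernel itself.

\begin{corollary}\label{C:connected}
Let $n\geq3$, let $G$ be connected and nontrivial, and exclude the exceptional case. Then a generic $G$-invariant metric has no non-zero harmonic spinors, unless $n\equiv1$ or $2\pmod8$ and $\alpha(M)\neq0$, in which case $\dim\HH$ is $1$ or $2$, respectively.
\end{corollary}

For nonabelian $G$ this comes from the metrics of positive scalar curvature of Lawson and Yau \cite{LY}. The new case is that of circles and tori, where no such metric need exist. For finite groups, Theorem \ref{T:main} turns every computation of an equivariant index into a computation of the generic kernel.

\begin{corollary}\label{C:davis}
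Give the Davis manifold its symmetric spin structure. A generic metric invariant under the group of order $15$ of \cite{RRT} has $\dim\HH=20$. A generic metric invariant under all orientation preserving hyperbolic isometries has $\dim\HH=24$.
\end{corollary}

The hypothesis on $G$ in Theorem \ref{T:main} cannot be omitted; see \S\ref{S:nofree}. Neither can the hypothesis on $n$, in contrast with the non-equivariant case.

\begin{theorem}\label{T:surface}
There is a finite group $G$ acting on a closed spin surface, and an irreducible representation $V$ of $\hat G$, such that $h_V^+=h_V^-\geq2$ for every $G$-invariant metric.
\end{theorem}

Our proof also describes the rest of the spectrum. Let $J$ be the real or quaternionic structure on spinors, which commutes with $D$ unless $n\equiv1\pmod4$.

\begin{theorem}\label{T:eigen}
Suppose that $n\geq3$, that $G$ has a free orbit, and that $\dim M/G\geq2$. For a residual set of $G$-invariant metrics, the eigenspace of each non-zero eigenvalue of $D$ is irreducible under $\hat G$ if $n\equiv1\pmod4$, and under $\hat G$ together with $J$ otherwise.
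\end{theorem}

For trivial $G$ and $n=3$ this is due to Dahl \cite{D}. The analogous problem for the Laplacian has been studied by Zelditch \cite{Z} and Morozov and Shelukhin \cite{MS} for finite groups, and by Cianci, Judge, Lin and Sutton \cite{CJLS} for tori.

Our method is local, and uses neither surgery nor the non-equivariant theorem. Suppose that superfluous harmonic spinors persist on an open set of invariant metrics. They define a non-zero operator of finite rank, with Schwartz kernel $t(x,y)$. The variation formula of Bourguignon and Gauduchon \cite{BG} gives one identity for $t$ on the diagonal. This is the starting point of \cite{Ma}, but in high dimensions it controls only a small part of $t$. Since the identity holds for an open set of metrics, we can differentiate it along a rapidly oscillating variation of the metric, and the leading term is a new identity that holds on the same open set. By repeating this, we show first that every Clifford component of $t(x,x)$ vanishes, and then that $t$ vanishes to infinite order on the diagonal, which contradicts unique continuation. Only two directions of oscillation are needed, and this is what allows groups of positive dimension. The idea of differentiating a degeneracy condition once more appears in Wendl's work on Cauchy--Riemann operators \cite{W} (see also \cite{DW}) and in that of Greilhuber and Kepplinger on the Laplacian \cite{GK}.

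\subsection*{Outline}
In \S2, we fix notation and reformulate minimality. In \S3, we study eigenspaces that do not split under perturbation. In \S4 and \S5, we prove the two vanishing statements for $t$. In \S6, we prove Theorem \ref{T:eigen} and the main case of Theorem \ref{T:main}, which includes all finite groups. In \S7, we treat the remaining cases and prove the corollaries. In \S8, we give the counterexamples.

\section{Preliminaries}

\subsection{Clifford modules}
We use \cite{F,LM} as references. Let $\Sigma$ be the complex spinor module of $\R^n$. A vector $v$ acts on $\Sigma$ as a skew-Hermitian map, also written $v$, with $v^2=-|v|^2$. A {\it monomial} of degree $m$ is a product of $m$ orthonormal vectors. It is Hermitian if $m\equiv0,3\pmod4$ and skew-Hermitian otherwise. For even $n$, let $\gamma$ be the map equal to $\pm1$ on $\Sigma^\pm$. Conditions that involve $\gamma$ are to be ignored when $n$ is odd.

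Put $\epsilon=-1$ if $n\equiv1\pmod4$, and $\epsilon=1$ otherwise. There is an antiunitary map $J$ of $\Sigma$ such that
$$Jv=\epsilon vJ,\qquad J\gamma=(-1)^{n/2}\gamma J,\qquad
J^2=\begin{cases}\phantom{-}1&\text{if }n\equiv0,1,6,7\pmod 8,\\-1&\text{if }n\equiv2,3,4,5\pmod8.\end{cases}$$
Both $J$ and $\gamma$ act on the spinor bundle and commute with $\hat G$. We have $JD=\epsilon DJ$ and $\gamma D=-D\gamma$.

\begin{lemma}\label{L:clifford}
Let $A$ be a Hermitian endomorphism of $\Sigma$.
\begin{enumerate}
\item If $JA=\epsilon AJ$ and $\gamma A=-A\gamma$, then $A$ is a real linear combination of monomials of degree $3$ modulo $4$.
\item If $\epsilon=-1$, or if $\epsilon=1$ and $JA=AJ$, then $A$ is a real linear combination of monomials of degree $0$ or $3$ modulo $4$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), we can write $A=A_1+iA_2$, where $A_1$ and $A_2$ are real combinations of monomials of odd degree. Then $\epsilon JAJ^{-1}=A_1-iA_2$, and so $A=A_1$. Now take the Hermitian part. If $\epsilon=1$, the same argument with all monomials proves (2). If $\epsilon=-1$, the monomials of degree $n$ act as $\pm i$, and so every endomorphism is a real combination of monomials.
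\end{proof}

\subsection{Change of metric}\label{S:change}
We regard the spin structure as a double cover of the bundle of all oriented frames. Then $\hat G$ does not depend on the metric, and the spinor space at a point depends only on the metric at that point.

Let $h$ be a $g$-symmetric endomorphism of $TM$, and let
\begin{equation}\label{E:path}
g_s=g(e^{sh}\,\cdot\,,e^{sh}\,\cdot\,).
\end{equation}
Every metric has this form. The map $e^{-sh}$ takes $g$-orthonormal frames to $g_s$-orthonormal frames, and lifts to an isometry of the spinor bundles \cite{BG}. After multiplication by $e^{-s\tr h/2}$, it is a unitary map of $L^2$ spaces. It commutes with $J$ and $\gamma$, and with $\hat G$ if $g$ and $h$ are invariant. We use the isometry to pull back the spinor connection of $g_s$, and the unitary map to pull back $D_{g_s}$. A dot denotes the derivative at $s=0$. The formulas of \cite{BG} become
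\begin{equation}\label{E:variation}
\dot\nabla_w=\frac14\sum_i[e_i,(\nabla_{e_i}h)w],\qquad
\dot D=-L_h,\qquad L_h=\sum_ie_i\nabla_{he_i}+\frac12\dv h.
\end{equation}
Here $e_1,\ldots,e_n$ is an orthonormal frame, and the vector $\dv h=\sum_i(\nabla_{e_i}h)e_i$ acts by Clifford multiplication.

With these identifications, $D_g\colon H^1\to L^2$ depends continuously on $g$ in the $C^1$ topology. Hence so does the spectral projection of a bounded interval whose endpoints are not eigenvalues. The ranges of two nearby projections are isomorphic, by a map that respects all their common symmetries.

\subsection{Minimal metrics}
Let $V$ be a self-conjugate irreducible representation of $\hat G$, and let $E$ be a finite dimensional space of spinors preserved by $\hat G$ and $J$. Then $J$ and the real or quaternionic structure of $V$ define an antiunitary map $j$ of ${\rm Hom}_{\hat G}(V,E)$ with $j^2=\pm1$. If $n\equiv1\pmod4$, the sign is $+$ exactly when $V$ is special. If $n\equiv2\pmod4$, the sign is $-$ exactly when $V$ is special.

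\begin{lemma}\label{L:open}
The numbers $h_V^+-h_V^-$, and the parity of $m_V$ for special $V$, do not depend on the invariant metric. The set of minimal metrics is $C^1$-open. It is $C^\infty$-dense provided that, for each $V$ separately, some invariant metric satisfies the condition on $m_V$ in \eqref{E:minimal}.
\end{lemma}
\begin{proof}
If $g'$ is close to $g$, then there is an isomorphism
$$\HH(g)\cong\HH(g')\oplus\bigoplus_\lambda(E_\lambda\oplus E_{-\lambda})$$
respecting $\hat G$ and $\gamma$, where the $E_\lambda$ are the eigenspaces of the small positive eigenvalues of $D_{g'}$. This proves openness. If $n$ is even, both chiral parts of $E_\lambda\oplus E_{-\lambda}$ are isomorphic to $E_\lambda$, and so $h_V^+-h_V^-$ is locally constant. Let $V$ be special. If $n\equiv1\pmod4$, then $J$ shows that $V$ has the same multiplicity in $E_\lambda$ and $E_{-\lambda}$. If $n\equiv2\pmod4$, its multiplicity in $E_\lambda$ is even, since $j^2=-1$. Thus the parity of $m_V$ is locally constant. The first claim follows, as the space of invariant metrics is convex.

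Along a line segment of invariant metrics, the restrictions of $D$ to the $V$-isotypic spinors form a real analytic self-adjoint family with compact resolvent. Therefore $h_V$ equals its minimum on the segment at all but finitely many points \cite[Chapter VII]{K}, and the same holds for $m_V$. So the condition on $m_V$ holds on an open dense set if it holds anywhere. Only finitely many $V$ occur in $\HH(g')$ for $g'$ near a given metric, and the last claim follows.
\end{proof}

Let $E$ be the eigenspace of an eigenvalue $\lambda$ of $D_g$, with $g$ invariant. A Hermitian endomorphism $T$ of $E$ that commutes with $\hat G$ is called {\it admissible} in either of the following cases:
\begin{enumerate}
\item $\lambda=0$, $\ JT=\epsilon TJ$, and $\gamma T=-T\gamma$;
\item $\lambda\neq0$, $\ \tr T=0$, and, if $\epsilon=1$, $\ JT=TJ$.
\end{enumerate}
We extend $T$ by zero on $E^\perp$.

\begin{lemma}\label{L:admissible}
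If $g$ is not minimal, then $\HH$ has a non-zero admissible endomorphism.
\end{lemma}
\begin{proof}
Let $V$ violate \eqref{E:minimal}. As $m_V>0$, the $V$-isotypic part of $\HH$ has a non-zero equivariant Hermitian endomorphism $T'$ that anticommutes with $\gamma$. The operator $T'+\epsilon JT'J^{-1}$ is admissible, and it is non-zero if $V$ is not self-conjugate. So assume that $V$ is self-conjugate, and let $W={\rm Hom}_{\hat G}(V,\HH)$.

If $n\equiv3\pmod4$, take the identity. If $n\equiv0\pmod4$ and $T'+JT'J^{-1}=0$, take $i\gamma T'$.

If $n\equiv1\pmod4$, then $\dim W\geq2$, since $j^2=-1$ when $V$ is not special. Hence there is a unit vector $w\in W$ orthogonal to $jw$. Take the operator induced by the projection onto $\CC w$ minus the projection onto $\CC jw$.

If $n\equiv2\pmod4$, then $j$ interchanges $W^+$ and $W^-$. The Hermitian maps $T$ of $W$ that anticommute with $\gamma$ correspond to the bilinear forms $\beta(w,w')=\langle Tw,jw'\rangle$ on $W^+$, and $T$ commutes with $j$ if and only if $\beta(w,w')=j^2\beta(w',w)$. A non-zero form of this kind exists, since $\dim W^+\geq1$, and $\dim W^+\geq2$ when $j^2=-1$.
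\end{proof}

\section{Eigenspaces that do not split}

In \S3--\S6 we assume that $n\geq3$, that $G$ has a free orbit, and that $\dim M/G\geq2$. Let $M_0$ be the union of the free orbits, an open subset of $M$. A tangent vector at a point of $M_0$ is {\it horizontal} if it is orthogonal to the orbit.

An eigenvalue $\lambda_0$ of $D_{g_0}$ is {\it persistent} if, for all $g$ in some $C^\infty$-open neighborhood $\UU$ of $g_0$ in the space of invariant metrics, the spectrum of $D_g$ near $\lambda_0$ consists of a single eigenvalue $\lambda(g)$, and $\lambda(g)=0$ if and only if $\lambda_0=0$. The following result is the core of the paper. Its proof is completed in \S5.

\begin{theorem}\label{T:persistent}
The eigenspace of a persistent eigenvalue has no non-zero admissible endomorphism.
\end{theorem}

Let $T_0$ be an admissible endomorphism of this eigenspace. For $g\in\UU$, let $\Pi_g$ be the orthogonal projection onto the eigenspace of $\lambda(g)$. Carry $T_0$ to the spinors of $g$ by the unitary map of \S\ref{S:change}, and compose with $\Pi_g$ on both sides. If $\lambda_0\neq0$, subtract the multiple of $\Pi_g$ that makes the trace zero. The result is an admissible operator $T_g$, with $T_{g_0}=T_0$. Let $t_g(x,y)$ be its Schwartz kernel. This kernel is smooth, depends smoothly on $s$ along a path \eqref{E:path}, and satisfies
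\begin{equation}\label{E:kernel}
(D_g-\lambda(g))t_g=0,\qquad t_g(x,y)^*=t_g(y,x).
\end{equation}
Differential operators applied to a kernel always act on its first variable. We often drop the subscript $g$.

\subsection{The first variation}
Fix $g\in\UU$ and an invariant $h$. Let $R$ be the operator that inverts $D-\lambda$ on the kernel of $\Pi$ and is zero on the range of $\Pi$. Differentiating $(D-\lambda)\Pi=0$ and $T=\Pi T\Pi$ along \eqref{E:path} gives
\begin{equation}\label{E:dot}
\begin{gathered}
\Pi\dot D\Pi=\dot\lambda\,\Pi,\qquad \dot\Pi=RL_h\Pi+\Pi L_hR,\\
\dot T=RL_hT+(RL_hT)^*+\Pi\dot T\Pi.
\end{gathered}
\end{equation}
The identifications used to define $T_g$ depend pointwise on the metric. Together with the formula for $\dot\Pi$, this shows that each matrix entry of $\Pi\dot T\Pi$ is the integral of $h$ against a smooth tensor that does not depend on $h$.

\begin{lemma}\label{L:first}
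For all $g\in\UU$, $x\in M$, and $u,v\in T_xM$, we have
$$\retr\big((u\nabla_v+v\nabla_u)t_g\big)(x,x)=0.$$
If $\lambda_0\neq0$, then also $\tr t_g(x,x)=0$.
\end{lemma}
\begin{proof}
By \eqref{E:dot}, we have $\tr(L_hT)=-\dot\lambda\tr T=0$. As $t(x,x)$ is Hermitian and vectors are skew-Hermitian, the real part of this equation is
$$\int_M\sum_i\retr(e_i\nabla_{he_i}t)(x,x)\,dx=0.$$
The symmetric tensor in the statement is $G$-invariant, and we have just shown that it is orthogonal to every invariant $h$. Hence it is zero. By \eqref{E:kernel}, its trace is $2\lambda\tr t(x,x)$.
\end{proof}

\subsection{Oscillating variations}
Let $o\in M_0$, and let $\xi$ be a horizontal unit vector at $o$. Choose a smooth invariant function $f$ with $f(o)=0$ and $\grad f(o)=\xi$. An {\it amplitude} for $\xi$ is an invariant trace-free symmetric endomorphism $h_0$ of $TM$, supported where $df\neq0$, such that $h_0\grad f=0$. A neighborhood of the orbit of $o$ is the product of $G$ with a ball. Hence $h_0(o)$ can be any trace-free symmetric endomorphism that annihilates $\xi$.

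For large $\tau$, we consider the path \eqref{E:path} with
\begin{equation}\label{E:osc}
h=\sin(\tau f)\,h_0.
\end{equation}
This path changes neither the volume form nor the metric at $o$. Let $Y$ be a small neighborhood of $o$ in the hypersurface $f^{-1}(0)$. Let $\nu$ be the inverse of Clifford multiplication by $\grad f$, which is defined on the support of $h_0$, and put
$$K=\nu L_{h_0}t,\qquad K^*(x,y)=K(y,x)^*.$$
Note that $\nu(o)=-\xi$.

\begin{lemma}\label{L:osc}
For the variation \eqref{E:osc}, as $\tau\to\infty$, the kernel $\dot t$ is bounded in $C^1(M\times M)$, and the restriction of $\tau\dot t$ to $Y\times Y$ converges in $C^\infty$ to that of $-(K+K^*)$.
\end{lemma}
\begin{proof}
Let $\varphi$ be a smooth spinor supported where $df\neq0$. We claim that
\begin{equation}\label{E:wkb}
R(e^{i\tau f}\varphi)=e^{i\tau f}\big((i\tau)^{-1}\nu\varphi+\tau^{-2}r_\tau\big),
\end{equation}
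where $r_\tau$ is bounded in $C^\infty$ as $|\tau|\to\infty$. Put
$$\psi=\sum_{l=0}^N(i\tau)^{-l-1}\big(-\nu(D-\lambda)\big)^l\nu\varphi.$$
Then $(D-\lambda)(e^{i\tau f}\psi)=e^{i\tau f}(\varphi+\tau^{-N-1}\varphi_N)$, with $\varphi_N$ smooth and independent of $\tau$. Apply $R$, and use $R(D-\lambda)=1-\Pi$. Integration by parts shows that $\Pi(e^{i\tau f}\psi)$ decays faster than any power of $\tau$. On the Sobolev space $H^m$, the operator $R$ is bounded, and multiplication by $e^{\pm i\tau f}$ has norm $O(|\tau|^m)$. Taking $N>2m$ shows that $r_\tau$ is bounded in $H^m$, which proves the claim.

Since $h_0\grad f=0$, we have $L_h=\sin(\tau f)L_{h_0}$. As $T$ has finite rank, \eqref{E:wkb} shows that the kernel of $RL_hT$ is
$$-\tau^{-1}\cos(\tau f(x))K(x,y)+\tau^{-2}\big(e^{i\tau f(x)}r'_\tau(x,y)+e^{-i\tau f(x)}r''_\tau(x,y)\big),$$
with $r'_\tau$ and $r''_\tau$ bounded in $C^\infty$. By the remark after \eqref{E:dot}, the term $\Pi\dot T\Pi$ decays faster than any power of $\tau$. Both statements now follow from \eqref{E:dot}.
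\end{proof}

\section{Vanishing on the diagonal}

Fix $o\in M_0$ and $g_1\in\UU$, and let $\UU_o$ be the set of metrics in $\UU$ that agree with $g_1$ at $o$. These metrics have the same spinor space, Clifford multiplication, and horizontal vectors at $o$. If $g\in\UU_o$, then the path given by \eqref{E:osc} lies in $\UU_o$ for small $s$. In this section, all kernels and their derivatives are evaluated at $(o,o)$.

Let $\cA$ be the real vector space of Hermitian endomorphisms $a$ of the spinor space at $o$ such that
$$\tr(at_g)=0\quad\text{for all }g\in\UU_o.$$
The first lemma passes from an identity for $t$ to an identity for $\nabla t$, and the second goes in the opposite direction.

\begin{lemma}\label{L:up}
The space $\cA$ is invariant under conjugation by ${\rm Spin}(n)$. Moreover, if $a\in\cA$ and $\xi,u,v$ are orthonormal with $\xi$ horizontal, then
$$\retr\big(a\xi(u\nabla_v+v\nabla_u)t_g\big)=0\quad\text{for all }g\in\UU_o.$$
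\end{lemma}
\begin{proof}
Let $g\in\UU_o$, and let $h_0$ be an amplitude for $\xi$. Differentiate $\tr(at_{g_s})=0$ along \eqref{E:osc}, multiply by $\tau$, and let $\tau\to\infty$. By Lemma \ref{L:osc}, we obtain $\retr(aK)=0$, that is,
\begin{equation}\label{E:up}
\sum_i\retr(a\xi e_i\nabla_{h_0e_i}t)+\tfrac12\retr\big(a\xi(\dv h_0)t\big)=0.
\end{equation}

Choose a horizontal unit vector $\eta\perp\xi$, and an invariant function $f_1$ with $f_1(o)=0$ and $\grad f_1(o)=\eta$. Take $h_0=f_1h_1$, where $h_1$ is an amplitude for $\xi$. At $o$ we have $h_0=0$ and $\dv h_0=h_1\eta$. As $n\geq3$, the vector $h_1\eta$ can be any $w\perp\xi$. Hence
\begin{equation}\label{E:rot}
\retr(a\xi wt)=0\quad\text{for all }w\perp\xi.
\end{equation}
The Hermitian part of $a\xi w$ is $\frac12[a,\xi w]$. As $g\in\UU_o$ was arbitrary, $[a,\xi w]\in\cA$. The elements $\xi w$ generate the Lie algebra of ${\rm Spin}(n)$, and the first claim follows.

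By \eqref{E:rot} and the equation $\tr(at)=0$, the second term in \eqref{E:up} vanishes for every amplitude. Taking $h_0(o)=u\otimes v+v\otimes u$ proves the second claim.
\end{proof}

\begin{lemma}\label{L:down}
Let $\eta,u,v$ be orthonormal with $\eta$ horizontal, and let $b$ be an endomorphism of the spinor space at $o$. If
$$\retr\big(b(u\nabla_v+v\nabla_u)t_g\big)=0\quad\text{for all }g\in\UU_o,$$
then $\retr(b\,u\eta v\,t_g)=0$ for all $g\in\UU_o$.
\end{lemma}
\begin{proof}
Differentiate the hypothesis along \eqref{E:osc}, where $h_0$ is an amplitude for $\eta$ with $h_0(o)=u\otimes u-v\otimes v$. At $o$ we have $\nabla h=\tau\,\eta\otimes h_0$, and so \eqref{E:variation} gives $\dot\nabla_w=\frac\tau2\,\eta\,(h_0w)$. Therefore
$$u\dot\nabla_v+v\dot\nabla_u=\tfrac\tau2(-u\eta v+v\eta u)=-\tau\,u\eta v.$$
The remaining terms involve $\nabla\dot t$, and are bounded by Lemma \ref{L:osc}. Divide by $\tau$, and let $\tau\to\infty$.
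\end{proof}

\begin{proposition}\label{P:diagonal}
We have $t_g(o,o)=0$ for all $g\in\UU$ and $o\in M_0$.
\end{proposition}
\begin{proof}
By the first part of Lemma \ref{L:up}, if $\cA$ contains one monomial, then it contains all monomials of the same degree. By Lemma \ref{L:first}, and Lemma \ref{L:down} with $b=1$, it contains those of degree $3$. If $\lambda_0\neq0$, it also contains $1$ by Lemma \ref{L:first}.

Suppose that $\cA$ contains the monomials of degree $m$, and that $m+4\leq n$. Choose orthonormal vectors $\xi,\eta,u,v$ with $\xi$ and $\eta$ horizontal, and let $a$ be a product of $m$ orthonormal vectors orthogonal to these four. By Lemma \ref{L:up}, we can apply Lemma \ref{L:down} with $b=a\xi$. Hence $\cA$ contains the Hermitian monomial $a\xi u\eta v$, of degree $m+4$.

Thus $\cA$ contains all monomials of degree $3$ modulo $4$ and, if $\lambda_0\neq0$, all those of degree $0$ modulo $4$. As $T_{g_1}$ is admissible, Lemma \ref{L:clifford} shows that $t_{g_1}(o,o)$ itself lies in $\cA$. Its square therefore has trace zero, and so $t_{g_1}(o,o)=0$. This completes the proof, since $o$ and $g_1$ were arbitrary.
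\end{proof}

\section{Vanishing to infinite order}

We begin with an algebraic lemma. Write $\{A,B\}=AB+BA$.

\begin{lemma}\label{L:poly}
Let $n\geq3$, and let $\Lambda$ be a $2$-plane in $\R^n$. Let $P\colon\R^n\to{\rm End}(\Sigma)$ be a homogeneous polynomial of degree $k\geq1$ such that
\begin{equation}\label{E:twosided}
\sum_ie_i\,\partial_iP=0=\sum_i(\partial_iP)e_i.
\end{equation}
Suppose that
\begin{equation}\label{E:anti}
\sum_{i,j}H_{ij}\{\xi e_i,\partial_jP(z)\}=0
\end{equation}
for every unit vector $\xi\in\Lambda$, every $z\perp\xi$, and every trace-free symmetric matrix $H$ with $H\xi=0$. Then $P=0$.
\end{lemma}
\begin{proof}
Fix a unit vector $\xi\in\Lambda$, and choose an orthonormal basis with $e_1=\xi$ and $e_2\in\Lambda$. From now on the indices $i,j,l$ run from $2$ to $n$. The maps $b_i=\xi e_i$ are skew-Hermitian and satisfy $\{b_i,b_j\}=-2\delta_{ij}$. Put $P_j=\partial_jP$ and $P_1=\partial_1P$. By \eqref{E:twosided},
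\begin{equation}\label{E:sums}
\sum_ib_iP_i=P_1=-\sum_iP_ib_i.
\end{equation}
Let $C_{ij}$ be the restriction of $\{b_i,P_j\}$ to $\xi^\perp$. Then $\sum_iC_{ii}=0$ by \eqref{E:sums}, and so \eqref{E:anti} gives $C_{ij}=-C_{ji}$. We claim that $C_{ij}=0$.

Suppose first that $k\geq2$. The tensor $\partial_lC_{ij}$ is skew in $i,j$ and symmetric in $j,l$, and so it is zero. As $C_{ij}$ is homogeneous of positive degree, $C_{ij}=0$.

Suppose next that $k=1$, so that the derivatives of $P$ are constant. We use the inner product $\langle A,B\rangle=\retr(AB^*)$. The Clifford relations and \eqref{E:sums} give
\begin{align*}
\sum_{i,j}\langle b_iP_j,b_jP_i\rangle&=\sum_{i,j}\langle P_jb_i,P_ib_j\rangle=2\sum_i|P_i|^2-|P_1|^2,\\
\sum_{i,j}\langle b_iP_j,P_ib_j\rangle&=\Big\langle\sum_jP_jb_j,\sum_ib_iP_i\Big\rangle=-|P_1|^2.
\end{align*}
Therefore
$$\sum_{i,j}|C_{ij}|^2=-\sum_{i,j}\langle C_{ij},C_{ji}\rangle=4|P_1|^2-4\sum_i|P_i|^2\leq4|P_1|^2-4|P_2|^2.$$
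In particular $|P_2|\leq|P_1|$. The same argument with $\xi=e_2$ gives the opposite inequality, and so $C_{ij}=0$. This proves the claim.

By Euler's identity, $P(z)$ anticommutes with each $b_i$ when $z\perp\xi$. So does $\xi$. The $b_i$ generate the even Clifford algebra, and hence $\xi P(z)$ commutes with that algebra. Let $\Sigma'$ be $\Sigma$ if $n$ is odd, and either of $\Sigma^\pm$ if $n$ is even. By Schur's lemma, $P(z)$ acts on $\Sigma'$ as a complex multiple of $\xi$.

Now let $(r,\theta)$ be the polar coordinates of the projection of $z\in\R^n$ to $\Lambda$, and let $e_r,e_\theta$ be the corresponding unit vectors. Each $z$ with $r>0$ is orthogonal to $e_\theta\in\Lambda$. Thus $P=q\,e_\theta$ on $\Sigma'$, where $q$ is a smooth complex function on $\{r>0\}$, homogeneous of degree $k$. The first equation in \eqref{E:twosided} becomes
$$\big(\grad q+r^{-1}q\,e_r\big)e_\theta=0\quad\text{on }\Sigma'.$$
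So the complex vector $\grad(rq)$ annihilates $e_\theta\Sigma'$, which is one of $\Sigma,\Sigma^+,\Sigma^-$. The annihilator of this module is a proper ${\rm SO}(n)$-invariant subspace of $\CC^n$, and it is zero because $n\geq3$. Hence $rq$ is locally constant. It is homogeneous of positive degree, and so $q=0$. Therefore $P=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:persistent}]
We show by induction on $k$ that, for all $g\in\UU$, the derivatives of $t_g$ of order less than $k$ vanish on the diagonal of $M_0\times M_0$. The case $k=1$ is Proposition \ref{P:diagonal}. Assume the statement for $k$, and fix $g\in\UU$ and $o\in M_0$.

Use normal coordinates at $o$, and a local spin frame that agrees with the coordinate frame at $o$. The Taylor series of $t$ at $(o,o)$ has no terms of degree less than $k$. Since the vanishing holds along the whole diagonal, the term of degree $k$ has the form $P(x-y)$. By \eqref{E:kernel}, we have $\sum_i e_i\partial_iP=0$ and $P(z)^*=P(-z)$. Taking adjoints gives the other equation in \eqref{E:twosided}.

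Let $\xi$ be a horizontal unit vector at $o$, and let $h_0$ be an amplitude for $\xi$ with $h_0(o)=H$. The Taylor series of $K$ and $K^*$ at $(o,o)$ begin with the following terms of degree $k-1$:
$$-\sum_{i,j}H_{ij}\,\xi e_i\,(\partial_jP)(x-y)\qquad\text{and}\qquad-\sum_{i,j}H_{ij}\,(\partial_jP)(x-y)\,\xi e_i.$$
The induction hypothesis applies to the metrics $g_s$ for small $s$. Hence the derivatives of $\dot t$ of order less than $k$ vanish at $(o,o)$, for every $\tau$. By Lemma \ref{L:osc}, the same is true of the restriction of $K+K^*$ to $Y\times Y$. As $T_oY=\xi^\perp$, this gives \eqref{E:anti}. Lemma \ref{L:poly}, applied to a horizontal $2$-plane, shows that $P=0$. This completes the induction.

Write $t_{g_0}(x,y)=\sum_lc_l\varphi_l(x)\varphi_l(y)^*$, where the $\varphi_l$ are orthonormal eigenspinors for $\lambda_0$. By the strong unique continuation theorem \cite{Ar}, a non-zero eigenspinor cannot vanish to infinite order at a point. So the Taylor series of the $\varphi_l$ at $o\in M_0$ are linearly independent. The Taylor series of $t_{g_0}$ at $(o,o)$ is zero, and hence every $c_l$ is zero. Thus $T_0=0$.
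\end{proof}

\section{Generic metrics when the orbit space has dimension at least two}

\begin{proposition}\label{P:dense}
If $n\geq3$, $G$ has a free orbit, and $\dim M/G\geq2$, then the minimal metrics are $C^\infty$-dense.
\end{proposition}
\begin{proof}
In a given non-empty open set of invariant metrics, choose $g_0$ with $\dim\HH$ as small as possible. If $\HH\neq\{0\}$, then $0$ is a persistent eigenvalue of $D_{g_0}$. Hence $g_0$ is minimal by Theorem \ref{T:persistent} and Lemma \ref{L:admissible}.
\end{proof}

A finite group acting effectively on a connected manifold has a free orbit. So Proposition \ref{P:dense} and Lemma \ref{L:open} prove Theorem \ref{T:main} for finite groups.

\begin{proof}[Proof of Theorem \ref{T:eigen}]
For a positive integer $N$, consider the invariant metrics for which all eigenvalues with $1/N\leq|\lambda|\leq N$ have irreducible eigenspaces. They form an open set by \S\ref{S:change}, since an irreducible eigenspace cannot split. It suffices to show that this set is dense.

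Given an invariant metric, enclose $\{1/N\leq|\lambda|\leq N\}$ in two bounded open intervals that avoid $0$ and whose endpoints are not eigenvalues. On a small neighborhood of the metric, the total multiplicity in these intervals is constant. Choose $g_0$ in the neighborhood with as many distinct eigenvalues in the intervals as possible. Each of these eigenvalues is persistent. If one of their eigenspaces had a non-zero proper invariant subspace, then the trace-free part of the projection onto it would be non-zero and admissible. This is impossible by Theorem \ref{T:persistent}.
\end{proof}

\section{The remaining actions}

Let $G_0$ be the identity component of $G$, and let $\fg$ be its Lie algebra. Fix an ${\rm Ad}(G)$-invariant inner product $Q$ on $\fg$ and a $G$-invariant metric $g$ on $M$.

\subsection{Nonabelian groups}
The next result is essentially that of Lawson and Yau \cite{LY}; see also \cite{CSS}. We need invariance under the whole of $G$, and so we include a proof. It uses Cheeger's deformation, as those papers do.

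\begin{proposition}\label{P:psc}
If $G_0$ is nonabelian, then $M$ has a $G$-invariant metric of positive scalar curvature.
\end{proposition}
\begin{proof}
Give $G_0\times M$ the product metric $Q+r^2g$. Let $g_r$ be the metric on $M$ for which the action map $G_0\times M\to M$ is a Riemannian submersion. It is $G$-invariant. Suppose that the scalar curvature of $g_{r_j}$ is at most $0$ at $x_j$, where $r_j\to\infty$ and $x_j\to x$.

Identify $(T_{x_j}M,r_j^2g)$ with $W=(T_xM,g)$ by scaling and parallel transport. For $X\in\fg$, let $X^*$ be the corresponding Killing field on $M$. Let $A_jX\in W$ and $B_j(X)\in{\rm End}(W)$ be the values of $X^*$ and $\nabla X^*$ at $x_j$. The maps $B_j$ converge, and
\begin{equation}\label{E:bracket}
A_j[X,X']=B_j(X)A_jX'-B_j(X')A_jX.
\end{equation}
The vertical space at $(1,x_j)$ is $\{(-X,A_jX):X\in\fg\}$. We may assume that these spaces converge to a subspace $\mathcal V$ of $\fg\oplus W$. Let $\mathfrak m$ and $W_1$ be the projections of $\mathcal V^\perp$ to $\fg$ and $W$.

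Let $F,F'$ be orthonormal horizontal vectors at $(1,x_j)$, with components $X,X'$ in $\fg$. By O'Neill's formula, the corresponding sectional curvature of $g_{r_j}$ is
$$\tfrac14\big|[X,X']\big|^2+\tfrac34\big|[F,F']^{\rm vert}\big|^2+O(r_j^{-2}).$$
Hence the first two terms tend to zero. In particular $[\mathfrak m,\mathfrak m]=0$. The orthogonal complement $\mathfrak h=\mathcal V\cap\fg$ of $\mathfrak m$ in $\fg$ consists of the limits of sequences $X_j$ with $A_jX_j\to0$. It is a subalgebra by \eqref{E:bracket}. Thus $[\mathfrak h,\mathfrak m]$ is orthogonal to both $\mathfrak h$ and $\mathfrak m$, and so $\mathfrak m$ is central. Therefore $[\fg,\fg]=[\mathfrak h,\mathfrak h]$, and \eqref{E:bracket} shows that $A_j\to0$ on $[\fg,\fg]$.

Fix a non-zero $X\in[\fg,\fg]$. Then $X^*(x)=0$. Let $B$ be the skew map $\nabla X^*(x)$. The vertical Killing field $Z=(-X,X^*)$ has bounded length at $(1,x_j)$, and so $dZ^\flat(F,F')=-\langle Z,[F,F']\rangle\to0$. The contribution of the factor $G_0$ tends to zero because $[\mathfrak m,\mathfrak m]=0$. It follows that $\langle BW_1,W_1\rangle=0$. Each $w$ in $W_1^\perp=\mathcal V\cap W$ is the limit of a sequence $A_jX_j'$ with $X_j'\to0$, and then \eqref{E:bracket} gives $Bw=0$. Hence $B=0$. The Killing field $X^*$ therefore vanishes identically, which contradicts the effectiveness of the action.
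\end{proof}

\subsection{One-dimensional orbit spaces}

\begin{proposition}\label{P:one}
Suppose that $n\geq3$, that $G$ has a free orbit, and that $G_0$ is a torus of dimension $n-1$. Then the minimal metrics are $C^\infty$-dense.
\end{proposition}
\begin{proof}
We verify the hypothesis of Lemma \ref{L:open}. A nontrivial isotropy group of $G_0$ acts faithfully on the normal space of its orbit, preserves the orientation, and has a one-dimensional orbit space. As it is abelian, it is a circle acting on a plane. Hence either $M/G_0$ is an interval with such orbits at both ends, or $M/G_0$ is a circle and $G_0$ acts freely. Let $r$ be arc length on $M/G_0$. On the union of the free $G_0$-orbits, we have $g=dr^2+Q_r$, where $Q_r$ is an inner product on $\fg$. We keep the normal direction and the function $r$, and change $Q_r$.

Suppose that $M/G_0=[0,\ell]$. Let $X\in\fg$ generate the isotropy circle at $r=0$, with period $2\pi$. After scaling $Q$ down, choose a smooth concave function $\beta$ on $[0,\ell/2]$ that equals $r$ near $0$ and equals $|X|_Q$ for $r\geq\ell/3$. For $r\leq\ell/2$, obtain $Q_r$ from $Q$ by rescaling the direction of $X$ so that $|X|=\beta(r)$. Do the same at the other end, with the same $\beta$ if $G$ interchanges the ends. The result is a smooth $G$-invariant metric, which is locally the product of a surface $dr^2+\beta^2d\theta^2$ and a flat space. Its scalar curvature is non-negative and somewhere positive, and so $\HH=\{0\}$ by the Lichnerowicz formula.

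Suppose now that $M/G_0$ is a circle. The metric $dr^2+Q$ is flat and $G$-invariant. Its harmonic spinors and the fields $X^*$ are parallel, and so $\fg$ acts trivially on $\HH$. This settles every $V$ on which $\fg$ acts nontrivially.

As there is a free orbit, $G/G_0$ acts effectively on the circle. It is either a group of rotations of order $m$, or a dihedral group of order $2m$, with $m\geq1$. Take a fundamental arc. In the first case, let $A\in{\rm SO}(\fg)$ be the adjoint action of the rotation through this arc. In the second, let $A_0$ and $A_1$ be the adjoint actions of the reflections in its ends. These are involutions of determinant $-1$.

If $A_0$ or $A_1$ is $-I$, then a corresponding element of $G$ has a fixed point at which its differential is $-I$. So $n$ is even, and a lift of this element acts by opposite scalars on the two half-spinor spaces at that point. For the flat metric, it therefore acts by opposite scalars on $\HH^+$ and $\HH^-$. Thus the flat metric is minimal. We may now assume that $A_0$ and $A_1$ each have both eigenvalues $\pm1$.

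Every $B\in{\rm SO}(\fg)$ is a product of exponentials of trace-free symmetric maps, since such exponentials generate ${\rm SL}(\fg)$. So there is a smooth path $b(r)$ from $I$ to $B$ over the fundamental arc, constant near the ends, with $b^{-1}b'$ trace-free and symmetric. Put $Q_r=Q(b^{-1}\cdot,b^{-1}\cdot)$ over the arc, and extend the metric by $G$. Parallel transport along the normal geodesics acts on $\fg$ by $b(r)$, and transport once around the circle is
$$(A^{-1}B)^m\qquad\text{or}\qquad(A_0B^{-1}A_1B)^m,$$
respectively. Let $\rho_\theta$ be the rotation through $\theta$ in a $2$-plane of $\fg$. In the first case, take $B=A\rho_\theta$. In the second, choose the plane and $B_0\in{\rm SO}(\fg)$ so that $A_0$ and $B_0^{-1}A_1B_0$ restrict to the same reflection of the plane, and take $B=B_0\rho_{\theta/2}$. In both cases, the transport is the product of $\rho_{m\theta}$ and a fixed rotation of the orthogonal complement of the plane. The eigenvalues on $\Sigma$ of its lifts to ${\rm Spin}(n)$ are constant multiples of $e^{\pm im\theta/2}$. Choose $\theta$ so that none of them is $1$.

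The volume of $Q_r$ is constant, and so the orbits have mean curvature zero. Hence $D\varphi=\partial_r\cdot\nabla_{\partial_r}\varphi$ for every spinor $\varphi$ annihilated by $\fg$. If such a spinor is harmonic, then it is parallel along the normal geodesics, and its value at a point is fixed by a lift of the above transport. So it is zero. This settles every $V$ on which $\fg$ acts trivially.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{T:main}]
Openness is part of Lemma \ref{L:open}. If $G_0$ is nonabelian, then some invariant metric has $\HH=\{0\}$ by Proposition \ref{P:psc} and the Lichnerowicz formula, and density follows from Lemma \ref{L:open}. Finite groups and tori that act effectively have free orbits. So we may assume that $G_0$ is a torus, possibly trivial, and that $G$ has a free orbit. If $\dim M/G\geq2$, apply Proposition \ref{P:dense}. If $\dim M/G=1$, apply Proposition \ref{P:one}. If $\dim M/G=0$, then $M=G$ is a torus and the invariant metrics are flat. They have non-zero harmonic spinors only in the exceptional case.
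\end{proof}

\begin{proof}[Proof of Corollary \ref{C:connected}]
We have just seen that a generic invariant metric has $\HH=\{0\}$ if $G$ is nonabelian. Let $G$ be a torus. Then $\hat G$ is a torus or is $G\times\{\pm1\}$. It has at most one self-conjugate irreducible representation on which $-1$ acts nontrivially, and that one is real of dimension $1$. If $n$ is even, the equivariant index of a nontrivial circle action is zero \cite{AH}. The circle subgroups are dense in $G$, and so $h_V^+=h_V^-$ for all $V$. Hence a minimal metric has $\HH=\{0\}$ unless $n\equiv1,2\pmod8$. In those dimensions it has $\dim\HH\leq1$ and $\dim\HH^+=\dim\HH^-\leq1$, respectively, and the parity of this dimension is $\alpha(M)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:davis}]
In dimension $4$, a minimal metric has
$$\dim\HH=\sum_V|h_V^+-h_V^-|\dim V.$$
For the group of order $15$, the index is the difference of two $10$-dimensional representations with no common constituent \cite[Theorem 10.1]{RRT}. For the full group, it is the difference of two $12$-dimensional irreducible representations \cite[\S9]{RT}, and these are distinct because the index is non-zero.
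\end{proof}

\section{Some actions that admit no minimal metric}

\subsection{A surface}
\begin{proof}[Proof of Theorem \ref{T:surface}]
Let $X$ be the plane curve $x^5+y^5+z^5=0$. It has genus $6$ and is not hyperelliptic, and $\vartheta=\mathcal O(1)$ is a square root of its canonical bundle. The diagonal matrices of fifth roots of unity act on $X$ as a group $A\cong(\Z/5)^2$, and $X/A$ is a sphere with three cone points. Let $\pi\colon M\to X$ be the unbranched cover with deck group $N=H_1(X;\Z/5)$, and let $G$ be the group of all lifts of elements of $A$. The spin structure $\pi^*\vartheta$ is $G$-invariant. As $G$ has odd order, $\hat G$ splits uniquely as $G\times\{\pm1\}$.

The Teichm\"uller space of the orbifold $M/G=X/A$ is a point. Hence every $G$-invariant conformal structure on $M$ is carried to the given one by an equivariant diffeomorphism isotopic to the identity. Harmonic spinors are conformally invariant. So by \cite{H}, for every invariant metric,
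$$\HH^+\cong\bigoplus_{\cL}H^0(X,\vartheta\otimes\cL),\qquad\HH^-\cong\bigoplus_{\cL}H^1(X,\vartheta\otimes\cL).$$
Here $\cL$ runs over the line bundles on $X$ with $\cL^5$ trivial, and the summands are the isotypic components for the corresponding characters $\chi_\cL$ of $N$.

Let $p=(0:1:-1)$ and $q=(1:0:-1)$. The lines $y+z=0$ and $x+z=0$ cut out the divisors $5p$ and $5q$, and so the fifth power of $\cL=\mathcal O(q-p)$ is trivial. The lines through $p$ give two independent sections of $\vartheta\otimes\cL$. This bundle has degree $5$, and the Riemann--Roch theorem gives
$$\dim H^0(X,\vartheta\otimes\cL)=\dim H^1(X,\vartheta\otimes\cL)\geq2.$$
Suppose that $a\in A$ fixes $\cL$. Then the divisors $aq+p$ and $q+ap$ are linearly equivalent, and hence equal, since $X$ is not hyperelliptic. Thus $a$ fixes both $p$ and $q$, and so $a=1$. By Mackey's criterion, the representation $V$ of $G$ induced from $\chi_\cL$ is irreducible. Let $-1\in\hat G$ act on $V$ as $-1$. By Frobenius reciprocity, $h_V^+=h_V^-\geq2$.
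\end{proof}

\subsection{A disconnected group with no free orbit}\label{S:nofree}
Let $M$ be the product of $\R^3/\Z^3$, with the spin structure of its invariant framing, and a $K3$ surface. Let $G=(\R^3/\Z^3)\rtimes A_4$ act on the first factor, where $A_4$ is the tetrahedral rotation group. Each isotropy group acts irreducibly on the tangent space of the torus, and trivially on that of the $K3$ surface. Hence every invariant metric is a warped product, and so is conformal to the product of a flat metric and a metric on the $K3$ surface. Both factors have non-zero harmonic spinors, and therefore so does $M$. As $n=7$, no invariant metric is minimal.

\medskip
We have not determined the generic kernel in the two situations where Theorem \ref{T:main} can fail.

\subsection*{Question}
What is the representation $\HH$ for a generic invariant metric when $M$ is a surface, or when $G_0$ is a torus and $G$ has no free orbit?

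\end{document}
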